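# A Short Proof of Asymptotic Normality for a Class of Sample Average Treatment Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the limit theorem of Sekhon and Shem-Tov (2017). The theorem states that in a completely randomized experiment the difference-in-means, recentered at the sample average treatment effect on the treated (SATT) and standardized, is asymptotically Normal. We exchange one treated unit with one control unit and weight each by the size of its group. With these weights, the sums of squares of the two groups add up to a constant. A single calculation then gives both the variance and the limiting distribution, with an explicit error bound, for every mix of SATT and its analogue for the controls (SATC). The proof uses no other central limit theorem, no concentration estimate, and no auxiliary sampling design.

## 1 Introduction

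Most intervals reported for randomized experiments rest on a Normal approximation to the difference-in-means. In the finite population model of Neyman (1923), the variance in this approximation depends on the estimand. Extending Robins (1988), Sekhon and Shem-Tov (2017) showed that it can be estimated consistently for SATT and SATC, although in general it cannot for the sample average treatment effect (SATE).

Their prediction intervals rest on their Theorem 4.2, the asymptotic Normality of the difference-in-means recentered at SATT. They prove it by reducing to the mean of a simple random sample and citing the finite population central limit theorem (CLT), which contains the difficulty. The variance for a general mix of SATT and SATC, their Lemma 3, takes several further pages of covariance calculations.

The finite population CLT has many proofs; Li and Ding (2017) review the classical ones. Each of the short routes known to us has a second stage devoted to the dependence between units.

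- Erdős and Rényi (1959) condition independent trials on their total and then estimate a Fourier integral.
- Hájek (1960) couples the sample to a Bernoulli sample, bounds the discrepancy, and invokes Lindeberg's CLT. The simplification of Knottnerus (2009) also relies on a CLT for independent summands.
- The exchangeable pair method of Stein (1986) swaps two units and then needs a concentration bound for the conditional variance of the swap.
- Goldstein and Reinert (1997) and Goldstein (2007) construct a second, square-biased sample and couple it to the first according to how the two overlap.
- Roos (2022), who treats general permutation statistics, obtains a differential equation for the characteristic function from one transposition and controls its error with further transpositions.

The proof given here has no such second stage. We make one swap, and weight it so that the term that would require concentration is a constant plus an explicit term of order $1/N$. The same identity supplies the variance formula. The whole argument occupies Appendices A–C. Beyond calculus it uses only Lévy's continuity theorem: if the characteristic functions of a sequence of random variables converge pointwise to $e^{-t^2/2}$, then the sequence converges in distribution to $N(0,1)$.

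The general method is not new. The swap is Stein's, and the use of a differential equation for the characteristic function goes back to Tikhomirov (1980). Identity (4) below is a *Stein coupling* in the sense of Chen and Röllin (2010), the closest earlier work. They stress that the weight need not be proportional to the increment, and they trace one-sided weights to Ho and Chen (1978) and Bolthausen (1984). What we have not seen elsewhere is the particular weight in (3) and the cancellation (5) that it produces.

Section 2 shows the cancellation in a small example. Section 3 fixes notation, and Section 4 states the results. Section 5 collects extensions, and Section 6 concludes. The proofs are in the appendix.

## 2 Illustrative example

Take $N=5$ units with values $-2,-1,0,1,2$, and treat two of them. The treated share is $p=2/5$, the control share is $q=3/5$, and $Npq=6/5$. Given the assignment, let $A$ be the value of a random treated unit and $B$ that of an independently chosen control unit. Swapping them changes the treated total by $B-A$.

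The usual exchangeable pair argument needs the conditional mean of $\frac12Npq\,(B-A)^2$ to be nearly constant. We replace one factor $\frac12(B-A)$ by $qB-pA$. Table 1 compares the two choices on two assignments that both have treated total zero.

**Table 1: Conditional means given the assignment**

| Treated values | $A^2$ | $B^2$ | $\frac12Npq\,(B-A)^2$ | $Npq\,(qB-pA)(B-A)$ |
|---|---|---|---|---|
| $-1,\ 1$ | $1$ | $8/3$ | $2.2$ | $2.4$ |
| $-2,\ 2$ | $4$ | $2/3$ | $2.8$ | $2.4$ |

The usual quantity depends on how the sum of squares is split between the groups. The reweighted one does not, because it gives each squared value the same weight in either group.

## 3 Setting, definitions and notation

There are $N$ units with fixed potential outcomes $Y_i(0),Y_i(1)$ and effects $\tau_i=Y_i(1)-Y_i(0)$. A uniformly random set of $m$ units is treated, where $0<m<N$, and $T=(T_1,\dots,T_N)$ is its indicator vector. Put

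$$
n=N-m,\qquad p=\frac mN,\qquad q=\frac nN,\qquad \kappa=Npq,\qquad\text{so that}\qquad \frac1\kappa=\frac1m+\frac1n .
$$

The difference-in-means and the estimands are

$$
t_{\rm diff}=\frac1m\sum_iT_iY_i(1)-\frac1n\sum_i(1-T_i)Y_i(0),
$$

$$
\text{SATT}=\frac1m\sum_iT_i\tau_i,\qquad \text{SATC}=\frac1n\sum_i(1-T_i)\tau_i,\qquad \theta_\omega=\omega\,\text{SATT}+(1-\omega)\,\text{SATC}.
$$

Here $\omega$ is any real number, which may depend on the population but not on $T$. In particular $\theta_p=\text{SATE}$.

For a list $y=(y_1,\dots,y_N)$ with mean $\bar y$, write

$$
\sigma_y^2=\frac1{N-1}\sum_i(y_i-\bar y)^2,\qquad \delta_y=\frac{\max_i|y_i-\bar y|}{\sigma_y\sqrt\kappa}\quad(\text{if }\sigma_y>0).
$$

The subscripts $0$ and $1$ refer to the lists $Y(0)$ and $Y(1)$, and $\rho$ is their correlation.

Limits are taken along a sequence of populations. The regularity condition of Sekhon and Shem-Tov, for a nonconstant list $y$, is

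$$
m\to\infty,\qquad n\to\infty,\qquad \frac{\max_i(y_i-\bar y)^2}{\sum_i(y_i-\bar y)^2}\cdot\max\Big(\frac nm,\frac mn\Big)\to0. \tag{1}
$$

## 4 Theory

### 4.1 Swapping a treated unit and a control unit

We first write the error for any estimand in the class as the treated total of one fixed list.

**Lemma 1.** Let $W_i=\omega Y_i(0)+(1-\omega)Y_i(1)$. Then

$$
t_{\rm diff}-\theta_\omega=\frac1\kappa\sum_iT_i(W_i-\bar W). \tag{2}
$$

See Appendix A for the proof.

Now let $a_1,\dots,a_N$ be any real numbers with sum zero, and let $S=\sum_iT_ia_i$. Given $T$, choose a treated unit $I$ and a control unit $J$ uniformly and independently. Define

$$
A=a_I,\qquad B=a_J,\qquad D=B-A,\qquad G=qB-pA. \tag{3}
$$

**Lemma 2.** For every function $f:\mathbb R\to\mathbb C$,

$$
\mathbb E[Sf(S)]=\kappa\,\mathbb E\big[G\{f(S+D)-f(S)\}\big]. \tag{4}
$$

Moreover,

$$
\kappa\,\mathbb E[GD\mid T]=pq\sum_ia_i^2+\frac{S^2}{N}. \tag{5}
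$$

Consequently,

$$
\mathbb ES=0,\qquad \mathbb ES^2=\kappa\sigma_a^2=\tfrac12\kappa\,\mathbb ED^2. \tag{6}
$$

See Appendix B for the proof.

By (2) and (6), $t_{\rm diff}-\theta_\omega$ has mean zero and variance

$$
V(\omega)=\frac{\sigma_W^2}{\kappa}=\frac{\omega^2\sigma_0^2+(1-\omega)^2\sigma_1^2+2\omega(1-\omega)\rho\sigma_0\sigma_1}{Np(1-p)}. \tag{7}
$$

The choices $\omega=1,0,p$ give the variances for SATT, SATC and SATE.

### 4.2 The limiting distribution

**Theorem 1** (Asymptotic distribution of $t_{\rm diff}-\theta_\omega$). Suppose $\sigma_W>0$, and let $\varphi$ be the characteristic function of $(t_{\rm diff}-\theta_\omega)/\sqrt{V(\omega)}$. For every real $t$,

$$
\big|\varphi(t)-e^{-t^2/2}\big|\le\delta_W|t|+\frac2N. \tag{8}
$$

If $W$ satisfies (1), then $\delta_W\to0$ and

$$
\frac{t_{\rm diff}-\theta_\omega}{\sqrt{\operatorname{Var}(t_{\rm diff}-\theta_\omega)}}\xrightarrow{d}N(0,1).
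$$

See Appendix C for the proof.

For $\omega=1$ we have $W=Y(0)$ and $\theta_\omega=\text{SATT}$. This case is Theorem 4.2 of Sekhon and Shem-Tov, under exactly their hypotheses. Nothing is assumed about $Y(1)$, and $p$ may tend to $0$ or $1$.

### 4.3 Prediction intervals and the choice of estimand

The other main conclusions of Sekhon and Shem-Tov follow quickly. Let $\hat\sigma_0^2$ and $\hat\sigma_1^2$ be the sample variances of the observed control and treated outcomes, with divisors $n-1$ and $m-1$. Let $z$ be the $1-\alpha/2$ quantile of $N(0,1)$.

**Theorem 2.**

1. If $Y(0)$ satisfies (1), then $\hat\sigma_0/\sigma_0\to1$ in probability, and $t_{\rm diff}\pm z\hat\sigma_0/\sqrt\kappa$ covers SATT with probability tending to $1-\alpha$. The same holds with $Y(1)$, $\hat\sigma_1$, $\sigma_1$ and SATC.
2. If both lists satisfy (1), average the endpoints of these two intervals with weights $p$ and $q$. The resulting interval, $t_{\rm diff}\pm z(p\hat\sigma_0+q\hat\sigma_1)/\sqrt\kappa$, covers SATE with asymptotic probability at least $1-\alpha$.

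See Appendix D for the proof.

The consistency statement is Proposition 1 of Li and Ding (2017). Part 2 is Theorem 4.3 of Sekhon and Shem-Tov, who build on Rigdon and Hudgens (2015).

**Corollary 1.** Suppose $\sigma_0,\sigma_1>0$.

1. If $\sigma_\tau>0$, then $V$ is minimized at $\omega^*=(\sigma_1^2-\rho\sigma_0\sigma_1)/\sigma_\tau^2$.
2. $V(p)\le V(1)$ if and only if
$$
\rho\le\bar\rho:=\frac{(1-p^2)\sigma_0^2-q^2\sigma_1^2}{2pq\,\sigma_0\sigma_1}.
$$
The threshold $\bar\rho$ is negative exactly when $\sigma_1/\sigma_0>\sqrt{1-p^2}/q$.
3. If $\sigma_0\ne\sigma_1$, then
$$
\min\{V(0),V(1)\}<\frac{(p\sigma_0+q\sigma_1)^2}{\kappa}<\frac{p\sigma_0^2+q\sigma_1^2}{\kappa}.
$$

See Appendix E for the proof.

The last two quantities are the $\rho=1$ bound and Neyman's bound for $V(p)$. The three parts recover the optimal weight of Sekhon and Shem-Tov and their Theorems 4.1 and 4.4.

## 5 Comments

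*Remark 1.* The same proof gives Normality under the weaker, Lindeberg-type condition of Erdős and Rényi (1959) and Hájek (1960). Put $a_i=(W_i-\bar W)/(\sigma_W\sqrt\kappa)$ and $L(\varepsilon)=pq\sum_{i:|a_i|>\varepsilon}a_i^2$. Appendix F shows that for every $\varepsilon>0$,

$$
\big|\varphi(t)-e^{-t^2/2}\big|\le\varepsilon|t|+8L(\varepsilon)+\frac2N. \tag{9}
$$

It therefore suffices that $N\to\infty$ and $L(\varepsilon)\to0$ for each $\varepsilon>0$.

*Remark 2.* Identity (4) remains true if $G$ is replaced by $\lambda B-(1-\lambda)A$ for any $\lambda$. Stein's choice is $\lambda=1/2$. Only $\lambda=q$ gives the treated and control squares the same coefficient in (5). The two choices agree in a balanced design.

*Remark 3.* Lemma 3 of Sekhon and Shem-Tov is an expanded form of (7). With their definition of $\sigma_j^2$, which is also ours, the denominators $N-1$ in that lemma should read $N$. The difference is asymptotically negligible in the terms concerned.

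## 6 Discussion

Earlier proofs remove the dependence created by complete randomization, or bound its effect, in a separate step. Here the design does that work: the treated and control groups partition the population, so their sums of squares have a fixed total. The weight $G$ makes this total the only sum of squares that appears, and what remains is a Taylor expansion and a first-order linear differential equation.

The limit theorem itself is known, and the contribution is its proof. We do not obtain the Berry–Esseen bounds that the longer arguments of Bolthausen (1984) and Roos (2022) provide.

# Appendix: Proofs

## A Proof of Lemma 1

By the definitions, $t_{\rm diff}-\text{SATT}$ is the treated mean of $Y(0)$ minus its control mean. Likewise, $t_{\rm diff}-\text{SATC}$ is the treated mean of $Y(1)$ minus its control mean. Hence $t_{\rm diff}-\theta_\omega$ is the same contrast for $W$, or equivalently for $W-\bar W$. The control total of $W-\bar W$ is minus its treated total, and $1/m+1/n=1/\kappa$. This gives (2). ∎

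## B Proof of Lemma 2

The values $a_i$ sum to $S$ over the treated units and to $-S$ over the controls, so

$$
\mathbb E[A\mid T]=\frac Sm,\qquad \mathbb E[B\mid T]=-\frac Sn .
$$

All possible triples $(T,I,J)$ are equally likely. Moving $I$ to control and $J$ to treatment, with $J$ as the new chosen treated unit and $I$ as the new chosen control, is an involution of these triples. Therefore

$$
(S,A,B)\overset{d}{=}(S+D,B,A).
$$

This symmetry gives $\mathbb E[Gf(S+D)]=\mathbb E[(qA-pB)f(S)]$. Subtracting $\mathbb E[(qB-pA)f(S)]$ leaves

$$
\mathbb E[(A-B)f(S)]=\frac1\kappa\,\mathbb E[Sf(S)],
$$

which proves (4).

Next, $GD=pA^2+qB^2-AB$. Since $p/m=q/n=1/N$, and $A$ and $B$ are independent given $T$,

$$
\mathbb E[GD\mid T]=\frac1N\sum_{T_i=1}a_i^2+\frac1N\sum_{T_i=0}a_i^2+\frac{S^2}{mn}.
$$

Multiplying by $\kappa=mn/N$ proves (5).

Taking $f=1$ in (4) gives $\mathbb ES=0$. Taking $f(x)=x$ gives

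$$
\mathbb ES^2=\kappa\,\mathbb E[GD]=pq\sum_ia_i^2+\frac{\mathbb ES^2}{N},
$$

so $\mathbb ES^2=\kappa\sigma_a^2$. Finally, the symmetry turns $GD$ into $pB^2+qA^2-AB$, and these two expressions add up to $D^2$. Thus $\mathbb ED^2=2\,\mathbb E[GD]$, which completes (6). ∎

## C Proof of Theorem 1

Take $a_i=(W_i-\bar W)/(\sigma_W\sqrt\kappa)$. By (2) and (7), $S$ is the standardized statistic. The definition of $G$ and Lemma 2 give

$$
|G|\le\delta_W,\qquad \mathbb ES^2=1,\qquad \kappa\,\mathbb ED^2=2,\qquad \kappa\,\mathbb E[GD\mid T]=1+\frac{S^2-1}{N}.
$$

Write $e^{\mathrm itD}-1=\mathrm itD+R$, where $|R|\le t^2D^2/2$. Applying (4) with $f(x)=e^{\mathrm itx}$,

$$
\begin{aligned}
\varphi'(t)=\mathrm i\,\mathbb E[Se^{\mathrm itS}]
&=\mathrm i\kappa\,\mathbb E\big[G(\mathrm itD+R)e^{\mathrm itS}\big]\\
&=-t\varphi(t)-\frac tN\,\mathbb E\big[(S^2-1)e^{\mathrm itS}\big]+\mathrm i\kappa\,\mathbb E\big[GRe^{\mathrm itS}\big].
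\end{aligned}\tag{10}
$$

Since $\mathbb E|S^2-1|\le2$ and $\kappa\,\mathbb E|GR|\le\delta_Wt^2$,

$$
|\varphi'(t)+t\varphi(t)|\le|t|\Big(\delta_W|t|+\frac2N\Big).
$$

The derivative of $e^{u^2/2}\varphi(u)$ is $e^{u^2/2}\{\varphi'(u)+u\varphi(u)\}$, and $\varphi(0)=1$. So for $t\ge0$,

$$
\big|e^{t^2/2}\varphi(t)-1\big|\le\Big(\delta_Wt+\frac2N\Big)\int_0^tue^{u^2/2}\,du\le\Big(\delta_Wt+\frac2N\Big)e^{t^2/2}.
$$

This is (8) for $t\ge0$, and complex conjugation gives it for $t<0$.

Finally, $1/(pq)=2+n/m+m/n\le4\max(n/m,m/n)$. Hence $\delta_W^2$ is at most four times the last expression in (1). Under (1), the right side of (8) tends to zero for each $t$, and Lévy's continuity theorem finishes the proof. ∎

## D Proof of Theorem 2

*Part 1.* Use the notation of Appendix C with $W=Y(0)$, and let $Q=\sum_i(1-T_i)a_i^2$. Since $\kappa=pn$,

$$
\frac{\hat\sigma_0^2}{\sigma_0^2}=\frac{n}{n-1}\Big(pQ-\frac{pS^2}{n}\Big).
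$$

Here $\mathbb E[pS^2/n]\le1/n$ and $\mathbb E[pQ]=pq\sum_ia_i^2=1-1/N$. Applying (6) to the centered list of squares $a_i^2$ gives

$$
\operatorname{Var}(Q)\le\frac{\kappa}{N-1}\sum_ia_i^4\le\delta_0^2\to0 .
$$

By Chebyshev's inequality, $\hat\sigma_0/\sigma_0\to1$ in probability. The coverage statement follows from Theorem 1 and Slutsky's lemma. For SATC, interchange the two groups.

*Part 2.* Take $\omega=p$ and $h=p\sigma_0+q\sigma_1$. Then $\sigma_W\le h$ by (7), and $(p\hat\sigma_0+q\hat\sigma_1)/h\to1$ in probability by Part 1. It suffices to consider subsequences along which $\sigma_W/h\to c\in[0,1]$.

If $c=0$, then $\sqrt\kappa\,(t_{\rm diff}-\text{SATE})/h\to0$ in mean square, and the coverage tends to one.

If $c>0$, the triangle inequality gives $\delta_W\le(h/\sigma_W)\max(\delta_0,\delta_1)\to0$. By (8), $\sqrt\kappa\,(t_{\rm diff}-\text{SATE})/h$ converges in distribution to $N(0,c^2)$. Since $c\le1$, the limiting coverage is at least $1-\alpha$. ∎

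## E Proof of Corollary 1

By (7), $\kappa V'(\omega)=2\{\omega\sigma_\tau^2-(\sigma_1^2-\rho\sigma_0\sigma_1)\}$, which gives Part 1.

For Part 2, solve $p^2\sigma_0^2+q^2\sigma_1^2+2pq\rho\sigma_0\sigma_1\le\sigma_0^2$ for $\rho$, and read off the sign of the numerator.

Part 3 follows from $\min(\sigma_0,\sigma_1)<p\sigma_0+q\sigma_1$ and the strict convexity of $x\mapsto x^2$. ∎

## F Proof of inequality (9)

Only the bound on $\kappa\,\mathbb E|GR|$ in (10) changes. Let $M=\max(|A|,|B|)$, so that $|G|\le M$ and $|D|\le2M$.

If $M\le\varepsilon$, then $|GR|\le\varepsilon t^2D^2/2$. If $M>\varepsilon$, the bound $|R|\le2|tD|$ gives

$$
|GR|\le4|t|M^2\le4|t|\big(A^2\mathbf 1_{\{|A|>\varepsilon\}}+B^2\mathbf 1_{\{|B|>\varepsilon\}}\big).
$$

Unconditionally, each of $I$ and $J$ is uniform on the $N$ units, and $\kappa/N=pq$. Therefore

$$
\kappa\,\mathbb E|GR|\le\varepsilon t^2+8|t|L(\varepsilon).
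$$

Integrating as in Appendix C gives (9). ∎
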